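# Exact decay laws for intensity landscapes in billiards with an absorbing disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** A billiard trajectory loses intensity whenever it crosses a partially absorbing disc, and the intensity left after $n$ reflections defines a landscape over phase space. Apart from the concentric circle, these landscapes have so far been described numerically. We write them in closed form for the ellipse and determine how the volume $W_n$ beneath them decays outside the never-absorbed plateau. For every ellipse or circle, every interior disc and every absorption strength, including a perfect hole, we prove that $nW_n$ converges and give the limit. It is a sum over resonant caustics plus a contribution from the caustics that graze the disc. For a central disc in an ellipse, the limit jumps at a dense set of radii, namely those for which the grazing caustic has rational rotation number. In smooth convex ovals the grazing contribution persists as a lower bound, for a set of radii of positive measure.

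## I. Introduction

The way an open billiard empties reflects the dynamics of the closed one [1]. Strongly chaotic tables lose particles exponentially, while integrable tables typically have a tail proportional to $1/t$ [2]. The coefficient of such a tail is known in few geometries. Bunimovich and Dettmann expressed it, for a circle with holes in the wall, as a finite sum over non-escaping periodic orbits [3], and related formulas exist for the sphere [4] and the stadium [5]. Escape has also been studied, largely numerically, for an ellipse with a hole in the wall [6] and for tables with interior holes [7].

Holmes, Hall and Graefe [8] replaced the interior hole by a disc that only attenuates trajectories. They solved the circle with a concentric disc. For an ellipse and an oval they computed the intensity landscapes for up to thirty reflections. In the ellipse they found a plateau, fine filaments, and valleys along the separatrix and the two-cycles. They left the landscapes of displaced discs for future work.

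Here we determine the long-time behaviour of this model. Let $W_n$ be the total intensity after $n$ reflections carried by trajectories that meet the disc at some time. We prove three results.

1. In every ellipse or circle, with the disc anywhere in the interior, $W_n=\mathcal C/n+o(1/n)$ with an explicit constant $\mathcal C$ (Theorems 3, 4 and 6).
2. For a central disc in an ellipse, $\mathcal C$ is discontinuous at a dense set of radii, with explicit jumps (Corollary 5).
3. In a smooth convex oval, a disc that touches a KAM caustic from inside forces an explicit lower bound of order $1/n$ (Theorem 7).

The resonant part of $\mathcal C$ follows the idea of [3]. An interior absorber adds two features. First, trajectories that barely graze the disc contribute at the same order $1/n$, and they dominate for weak absorption. Second, the disc occupies a vanishing fraction of the invariant curves near a grazing caustic. Infinitely many resonances can therefore contribute, and they must be controlled uniformly in $n$.

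Section II sets up the notation and a decay law for integrable twist maps. Sections III, IV and V treat the circle, the ellipse and the oval, and Section VI gives a summary. Appendix A proves the twist-map law, and Appendix B treats an offset disc in the ellipse.

## II. Billiard map and decay of the landscapes

Consider a convex table of perimeter $L$. We label an oriented chord by $(\theta,h)$ if it lies on the line $\mathbf r\cdot\mathbf e(\theta)=h$, where $\mathbf e=(\cos\theta,\sin\theta)$, and has direction $(-\sin\theta,\cos\theta)$. The billiard map $T$ acts on the space $\Omega$ of chords and preserves $d\theta\wedge dh$. The probability measure $d\mu=d\theta\,dh/(2L)$ is the uniform measure in Birkhoff coordinates [9].

The absorber is a closed disc of radius $R$ and centre $\mathbf d$ in the interior of the table. A chord spends the length

$$\Delta=2\sqrt{g_+},\qquad g=R^2-\big(h-\mathbf d\cdot\mathbf e(\theta)\big)^2$$

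inside it, where $g_+=\max(g,0)$. For an absorption rate $\gamma\in(0,\infty]$ the landscape is

$$w_n=\exp\Big(-\gamma\sum_{j=0}^{n-1}\Delta\circ T^j\Big).$$

With the convention $\infty\cdot0=0$, the case $\gamma=\infty$ describes a hole. The *plateau* $P$ is the set on which $w_n=1$ for all $n$. The total intensity is $\mu(P)+W_n$, where

$$W_n=\int_{\Omega\setminus P}w_n\,d\mu .$$

**Twist families.** Consider the map $(s,x)\mapsto(s,x+\nu(s))$, with $s$ in a compact interval and $x\in\mathbb T=\mathbb R/\mathbb Z$. We assume that $\nu$ is $C^1$ with $\nu'\ne0$, and use a measure $m(s)\,ds\,dx$ with $m\ge0$ continuous. Let $f(s,x)\ge0$ be continuous, with mean $\bar f(s)$ and total variation $V(s)$ in $x$. Put $S_nf=\sum_{j<n}f(s,x+j\nu(s))$. The symbols $\lesssim,\gtrsim,\asymp$ denote relations up to positive constants, and fractions $p/q$ are always reduced.

We make three assumptions.

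* **(H1)** $\operatorname{Var}_I f(s,\cdot)\lesssim\sup_I f(s,\cdot)$, uniformly in $s$ and in the arc $I$.
* **(H2)** $\bar f>0$, except possibly at the ends of the interval. An end $s_*$ with $\bar f(s_*)=0$ is called *grazing*. Near it, $\bar f\gtrsim|s-s_*|$ and $V/\bar f\lesssim|s-s_*|^{-1/2}$.
* **(H3)** For each $s_0$ and each side $\pm$ there are a finite union $U$ of open arcs, and finitely many points $x_i\notin\overline U$ with weights $\kappa_i\in(0,\infty]$, such that as $s\to s_0^\pm$:
  * $f(s,x)/|s-s_0|\to\infty$ for $x\in U$;
  * the integral of $f(s,\cdot)/|s-s_0|$ over a small arc around $x_i$ tends to $\kappa_i$;
  * $f(s,\cdot)$ eventually vanishes on any compact set avoiding $\overline U$ and the $x_i$.

Thus the arcs of $U$ are opaque, and the $x_i$ are points where an absorbing arc is about to appear. Let $M^\pm_{s_0}$ be the measure with infinite density on $U$ and atoms $\kappa_i$ at the $x_i$, extended periodically to $\mathbb R$. Define

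$$
\sigma^\pm(s)=\begin{cases}
\dfrac{m(s)}{\gamma M_s^\pm(\mathbb T)}, & \nu(s)\notin\mathbb Q,\\[3mm]
\dfrac{m(s)}{|\nu'(s)|}\displaystyle\int_0^1\!\!\int_0^\infty\exp\Big(-\frac{\gamma}{q|\nu'(s)|}\sum_{j=0}^{q-1}M_s^\pm\big([x,x+y]+\tfrac jq\big)\Big)dy\,dx, & \nu(s)=\dfrac pq .
\end{cases}\tag{1}
$$

The first expression vanishes unless $s$ is grazing.

**Proposition 1.** *Under (H1)–(H3), for every $\gamma\in(0,\infty]$,*

$$\lim_{n\to\infty}n\iint e^{-\gamma S_nf}\,m(s)\,dx\,ds=\sum_{s,\pm}\sigma^\pm(s)<\infty .$$

*At the ends of the interval only the inward side is counted.*

The proof is in Appendix A. We shall need two evaluations of (1).

Suppose first that $\nu(s)=p/q$, that there are no atoms, and that $U\neq\emptyset$ is the same on both sides. The integrand is then the indicator that $[x,x+y]$ lies in a gap of $\bigcup_j(U+j/q)$. Hence

$$\sigma^++\sigma^-=\frac{m}{|\nu'|}\sum_{\text{gaps in }\mathbb T}(\text{length of the gap})^2.\tag{2}$$

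Suppose next that $U=\emptyset$ and that there is one atom, of weight $\kappa$. Then $\sigma$ equals

$$\mathcal G=\begin{cases}X,&\nu\notin\mathbb Q,\\ Y\coth(Y/X),&\nu=p/q,\end{cases}\qquad X=\frac m{\gamma\kappa},\quad Y=\frac m{2q|\nu'|},\tag{3}$$

where $\coth\infty=1$. To see the rational case, let $l\le qy<l+1$. The translates of $[x,x+y]$ then contain $l+1$ atoms for a fraction $qy-l$ of the values of $x$, and $l$ atoms otherwise. Each atom contributes the factor $z=e^{-2Y/X}$. The double integral is therefore $\sum_{l\ge0}(z^l+z^{l+1})/(2q)=\coth(Y/X)/(2q)$.

**Discs in ellipses.** In an ellipse with foci $(\pm c,0)$, $c\ge0$, the product of the signed distances of a chord from the foci is conserved [10]. Equivalently, $T$ preserves

$$A^2=h^2+c^2\sin^2\theta.\tag{4}$$

**Lemma 2.** *Exclude the case $c=|\mathbf d|=0$. Let $(s,x)$ be analytic coordinates on a compact family of smooth closed level curves of (4). Let $f=\Delta$ or $f=\Delta+\Delta\circ T$, with $\bar f>0$ in the interior of the family. Then (H1)–(H3) hold.*

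*For $f=\Delta$ we have $U=\{g(s_0,\cdot)>0\}$. The atoms are the zeros of $g(s_0,\cdot)$ that are local maxima, taken on the side on which $g$ increases. Their weights are*

$$\kappa_i=\pi|\partial_sg|/\sqrt\beta,\qquad\beta=-\tfrac12\partial_x^2g,\tag{5}$$

*with $\kappa_i=\infty$ if $\beta=0$.*

*Proof.* A positive value of $\Delta$ fixes $h-\mathbf d\cdot\mathbf e(\theta)$ up to sign. Substitution in (4) gives a trigonometric polynomial of degree at most two in $\theta$. So on each curve $\Delta$ is constant or takes each positive value at most eight times. The variation is the integral of the number of preimages, which gives (H1).

The analytic function $g(s_0,\cdot)$ is not identically zero. Otherwise $(\mathbf d\cdot\mathbf e\pm R)^2+c^2\sin^2\theta$ would be constant, forcing $\mathbf d=0$ and $c=0$. It therefore has finitely many zeros, and those outside $\overline U$ are strict local maxima. At such a zero $\partial_xg=0$, whereas $dg\neq0$ because $|\partial_hg|=2R$. Hence $\partial_sg\ne0$.

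On the side on which $g$ decreases, $\Delta$ vanishes near this point. On the other side put $x-x_i=|s-s_0|^{1/2}\xi$, so that $g/|s-s_0|\to|\partial_sg|-\beta\xi^2$. Integration gives (5), by dominated convergence if $\beta>0$ and by Fatou's lemma if $\beta=0$. The same argument applies to $g\circ T$. For the sum, unite the two sets $U$ and add the remaining weights. This proves (H3).

Near a grazing end let $G(s)$ be the maximum of $g$ on the curve, or of $g$ and $g\circ T$ for the second choice of $f$. The transversality just shown gives $G\gtrsim|s-s_*|$. Bounded second derivatives in $x$ give $\bar f\gtrsim G$, and (H1) gives $V\lesssim\sqrt G$. This proves (H2). ∎

## III. Circle

In a circle of radius $a$ we take $s=h$ and $x=\theta/2\pi$. Then

$$\nu=\frac1\pi\arccos\frac ha,\qquad m=\frac1{2a},\qquad\frac m{|\nu'|}=\frac\pi2\sin\pi\nu .$$

For a concentric disc and finite $\gamma$, the landscape found in [8] integrates to

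$$W_n=\frac1a\int_0^Re^{-2\gamma n\sqrt{R^2-h^2}}\,dh\sim\frac1{4aR\gamma^2n^2},$$

by the substitution $v=\sqrt{R^2-h^2}$. Any displacement of the disc changes this exponent.

**Theorem 3.** *Let $d=|\mathbf d|>0$ and $d+R<a$. Let $\Gamma_{p/q}$ be the sum of the squared lengths of the maximal arcs of $x$ on which the periodic orbit of rotation number $p/q\in(0,1)$ misses the open disc. Then*

$$\lim_{n\to\infty}nW_n=\frac\pi2\sum_{a|\cos(\pi p/q)|<d+R}\Gamma_{p/q}\sin\frac{\pi p}q+\mathcal G .$$

*Here $\mathcal G$ is given by (3) at the rotation number $\nu_*=\pi^{-1}\arccos\big((d+R)/a\big)$, with*

$$X=\frac1{\gamma a}\sqrt{\frac dR},\qquad Y=\frac{\pi\sin\pi\nu_*}{2q}\quad\text{if }\nu_*=\frac pq .$$

*Proof.* After a rotation, $g=R^2-(h-d\cos2\pi x)^2$, so $\bar f>0$ exactly for $|h|<d+R$. The plateau meets this band only on the countably many resonant curves, which form a null set.

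A zero of $g$ is a local maximum in $x$ only at $(h,x)=(d+R,0)$ and $(-d-R,\frac12)$. There $|\partial_hg|=2R$ and $\beta=4\pi^2Rd$, so $\kappa=\sqrt{R/d}$. Now apply Proposition 1 with (2) and (3). The two grazing curves contribute equally, which doubles both $X$ and $Y$. ∎

## IV. Ellipse

Let the semi-axes be $a>b$, so that $c^2=a^2-b^2$ and $\Omega=\{A<a\}$. Box trajectories have $A<c$ and loop trajectories have $A>c$. In both cases $A$ is the semi-major axis of the confocal caustic. Put

$$\omega=\max(A,c),\qquad k=\frac{\min(A,c)}\omega,\qquad k'=\sqrt{1-k^2},\qquad\sin\chi=\frac\omega a .$$

Elliptic integrals $F,K,E$ and Jacobi functions have modulus $k$.

The solution of this billiard by elliptic functions is classical [11]. We derive the form that we need. Let $\Phi^t$ be the pendulum flow

$$\dot\theta=h,\qquad\dot h=-c^2\sin\theta\cos\theta$$

generated by $A^2/2$, and let $\iota(\theta,h)=(\theta+\pi,h)$. Since $T$ is symplectic and preserves $A$, it commutes with $\Phi^t$.

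The chord $(\theta_0,h_0)=(\arcsin(A/a),\,bA/a)$ ends at the vertex $(0,b)$. It is reflected into $(\pi-\theta_0,h_0)=\iota(-\theta_0,h_0)$. On the whole pendulum orbit of this chord we therefore have

$$T=\iota\circ\Phi^{-\tau},\qquad\tau=\int_{-\theta_0}^{\theta_0}\frac{d\theta}{\sqrt{A^2-c^2\sin^2\theta}}=\frac{2F(\chi)}\omega .\tag{6}$$

For $A<c$ the last step uses the substitution $c\sin\theta=A\sin\vartheta$. The symmetries $\iota$ and $(\theta,h)\mapsto(-\theta,-h)$ extend (6) to the other component of the level set.

Each component has period $4K/\omega$. Along it $c^2\sin^2\theta=k^2\omega^2\operatorname{sn}^2u$, where $u=-\omega t$ is measured from a point with $\sin\theta=0$. Equation (6) gives $w_n$ explicitly for any disc. For a central disc, with $x=u/(2K)\bmod1$, it reads

$$w_n=\exp\Big(-2\gamma\sum_{j=0}^{n-1}\sqrt{\big[R^2-A^2+k^2\omega^2\operatorname{sn}^2\big(2K(x+j\nu)\big)\big]_+}\,\Big).\tag{7}$$

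Since $d\theta\,dh=A\,dA\,dt$, the rotation number and the density of $\mu$ in $(A,x)$ are

$$\nu(A)=\frac{F(\chi)}K,\qquad m(A)=\frac{4AK}{L\omega}.\tag{8}$$

The twist never vanishes. Indeed, the logarithmic derivative of $(1-k^2\sin^2\vartheta)^{-1/2}$ with respect to $k^2$ increases strictly with $\vartheta$. At fixed $\chi$, the ratio $F(\chi)/K$ thus has negative derivative in $k^2$. It follows that $d\nu/d(A^2)<0$ on $[0,c)$ and $\nu'>0$ on $(c,a)$. On the latter interval $\nu$ runs from $0$ to $1$.

**Plateau and valleys.** Let the disc be central, with $0<R<b$, and put $A_*=\sqrt{R^2+c^2}$. The maximum of $g$ on a level is $R^2$ for box trajectories and $A_*^2-A^2$ for loops. Up to a null set, the plateau therefore consists of the chords that miss the confocal ellipse with semi-axes $A_*$ and $R$. Crofton's formula gives

$$\mu(P)=1-L_*/L,$$

where $L_*$ is the perimeter of that ellipse.

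For $A<A_*$ the absorbing set is one arc in $x$. Its length is $\ell(A)=1$ if $A\le R$, and otherwise

$$\ell(A)=1-\frac{F(\psi)}K,\qquad\sin\psi=\frac{\sqrt{A^2-R^2}}{\min(A,c)}.\tag{9}$$

For finite $\gamma$ and irrational $\nu(A)$, the rate $-n^{-1}\log w_n$ tends to $\gamma\bar\Delta(A)$, where $\bar\Delta$ is the mean over $x$. Since $2R-\Delta\le2h^2/R$ and $h^2\le\min(A^2,\omega^2\operatorname{dn}^2u)$,

$$0<2R-\bar\Delta(A)\le\frac2R\min\Big(A^2,\frac{\omega^2E}K\Big).$$

The rate thus approaches its supremum $2\gamma R$ exactly as $A\to0$ and as $A\to c$. These are the valleys observed in [8].

**Theorem 4.** *For a central disc, with $0<R<b<a$ and $\gamma\in(0,\infty]$,*

$$\lim_{n\to\infty}nW_n=\mathcal C(R,\gamma)=\sum_{\substack{0<A<A_*,\ A\ne c\\ \nu(A)=p/q}}\frac{m(A)}{|\nu'(A)|}\,\frac{\big(1-q\ell(A)\big)_+^2}q+\mathcal G .\tag{10}$$

*With $K_*=K(c/A_*)$, the grazing term is*

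$$\mathcal G=\begin{cases}X,&\nu(A_*)\notin\mathbb Q,\\Y\coth(Y/X),&\nu(A_*)=p/q,\end{cases}\qquad X=\frac{4cRK_*^2}{\pi\gamma LA_*^2},\quad Y=\frac{2K_*}{qL\,\nu'(A_*)} .$$

*Proof.* Levels with $A\le R/2$ have $\Delta\ge R$ and contribute an exponentially small amount. By Lemma 10 in Appendix B, the contribution of a neighbourhood of the separatrix to $\limsup nW_n$ tends to zero as the neighbourhood shrinks. On the remaining intervals we apply Proposition 1 to (7) and (8).

The only local maximum of $g$ in $x$ is at $x=\frac12$, and it is positive for $A<A_*$. These levels therefore have no atoms. A resonant one has $q$ gaps of length $(1/q-\ell)_+$, and (2) gives the sum in (10).

Near $A_*$ we have $g=A_*^2-A^2-c^2\operatorname{cn}^2(2Kx)$. At $(A_*,\frac12)$ this gives $|\partial_Ag|=2A_*$ and $\sqrt\beta=2K_*ck'=2K_*cR/A_*$. Hence $\kappa=\pi A_*^2/(cRK_*)$. Inserting this and $m(A_*)=4K_*/L$ in (3) gives $\mathcal G$. ∎

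The sum in (10) does not depend on $\gamma$, whereas $\mathcal G\ge X\propto1/\gamma$. For weak absorption the tail is therefore governed by the grazing caustic, which carries no periodic orbit for almost every $R$.

**Corollary 5.** *The function $R\mapsto\mathcal C(R,\gamma)$ is continuous where $\nu(A_*)$ is irrational. At the dense set of radii where $\nu(A_*)=p/q$,*

$$\mathcal C(R^+)-\mathcal C(R^-)=2Y,\qquad\mathcal C(R)-\mathcal C(R^-)=Y\coth(Y/X)-X\in(0,Y].$$

*Proof.* The integrand of $F$ is increasing, so (9) gives $\ell\ge1-2\psi/\pi\ge(2/\pi)\cos\psi$. Here $\cos\psi=R/A$ for boxes and $\cos\psi=\sqrt{A_*^2-A^2}/c$ for loops. A nonzero term of (10) thus requires $q<\pi c/(2R)$ in the first case, and $A_*^2-A^2<(\pi c/2q)^2$ in the second.

For large $q$ it therefore requires $|p/q-\nu(A_*)|\lesssim q^{-2}$, locally uniformly in $R$. By the count (A4) below, the series converges locally uniformly.

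Each term of the series is continuous in $R$, except when $A_*$ passes through its level $A$. There $\ell\to0$, and the term jumps from $0$ to $m/(q\nu')=2Y$.

Finally, $X\le Y\coth(Y/X)\le X+Y$. As $R'\to R$ with $R'\ne R$, the denominators of any rational values of $\nu(A_*(R'))$ diverge. Hence $\mathcal G(R')\to X(R)$, and the claims follow. ∎

**Box trajectories that are never absorbed.** Reference [8] states that every box trajectory eventually meets the central disc. This holds only outside a null set, and the exceptions contribute to (10).

Take the parameters $b=1$, $c/a=\frac12$, $R=0.1$ used there. The box level $\nu=\frac14$ is determined by $\operatorname{sn}(K/4)=\frac12$. By the half-argument formulas this is

$$\sqrt{k'}\,\big(1+4/\sqrt{1+k'}\big)=3.$$

The left side is increasing, and the root lies in $(0.4,0.6)$, so $kk'>0.36$. The orbit $u=K/4+jK/2$ satisfies

$$|h|\ge ck\operatorname{cn}(3K/4)=ckk'\,\frac{\operatorname{sn}(K/4)}{\operatorname{dn}(K/4)}>\frac{0.18}{\sqrt3}>R .$$

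This orbit and its neighbours on the same level never meet the disc. In particular, $\mathcal C>0$ here even for a perfect hole.

**Arbitrary discs.** Without the symmetry we use $T^2=\Phi^{-2\tau}$. On each closed pendulum orbit it is the rotation by $\nu(A)$ in the variable $u/(4K)$. This gives two box families and two loop families, each with density $m/2$ and with $f=\Delta+\Delta\circ T$. We restrict them to the levels that meet the disc.

**Theorem 6.** *For every disc in the interior of a non-circular ellipse and every $\gamma\in(0,\infty]$,*

$$\lim_{n\to\infty}nW_n=2\sum\sigma^\pm(s)<\infty,$$

*where the terms (1) are summed over these four families. For finite $\gamma$ the limit is positive, except possibly when the centre lies on the major axis and $|\mathbf d|(|\mathbf d|+R)=c^2$.*

The proof is in Appendix B.

## V. Oval billiard

The grazing term comes from a layer of width $1/n$, so it does not need global integrability. Let the wall be $C^\infty$ with positive curvature. We call a smooth, strictly convex caustic a *KAM caustic* if its curve of tangent chords is $\{s=0\}$ in smooth area-preserving coordinates $(s,x)$ in which

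$$T(s,x)=(s,x+\nu(s))+O(s^5),\qquad\nu(0)\notin\mathbb Q,\quad\nu'(0)\ne0.\tag{11}$$

Let $\varpi(\theta)=|dx/d\theta|$ be the invariant probability density on that curve.

**Theorem 7.** *Let the disc lie inside a KAM caustic and touch it at finitely many points, with normal angles $\theta_i$. Suppose that the radii of curvature of the caustic at these points satisfy $\rho_i>R$. Then for finite $\gamma$,*

$$\liminf_{n\to\infty}nW_n\ge\frac1{\gamma L\kappa},\qquad\kappa=2\pi\sum_i\varpi(\theta_i)^2\sqrt{\frac R{\rho_i-R}} .\tag{12}$$

*Proof.* Let $H(\theta)$ be the support function of the caustic, so that its radius of curvature is $H+H''$. The function $H-\mathbf d\cdot\mathbf e$ attains its minimum $R$ at the $\theta_i$, with second derivative $\rho_i-R$. Area preservation gives $|\partial h/\partial s|=\varpi$ at fixed $\theta$. At a contact point, therefore,

$$|\partial_sg|=2R\varpi,\qquad\beta=R(\rho_i-R)/\varpi^2.\tag{13}$$

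Choose $s>0$ on the absorbing side. The calculation leading to (5) gives $\bar\Delta(s)\sim\kappa s$. For small $s$, the function $g$ is concave in $x$ near each contact and negative elsewhere. Thus $V\lesssim\sqrt s$.

These are the only properties of $f$ used in Step 3 of Appendix A. That step applies to the truncated map $(s,x)\mapsto(s,x+\nu(s))$. With $s=t/n$, it shows that $S_n\Delta\to\kappa t$ in measure on $(t,x)\in(0,B]\times\mathbb T$, for any fixed $B$.

By (11), during $n$ steps the true orbit differs from the truncated one by $O(n^{-4})$ in $s$, and hence by $O(n^{-3})$ in $x$. Since $\Delta$ is Hölder continuous with exponent $\frac12$, the two sums differ by $O(n^{-1/2})$. The true sum thus also tends to $\kappa t>0$ in measure. In particular, the plateau occupies a vanishing fraction of the layer.

Time reversal gives the same conclusion for the opposite orientation. Adding both layers,

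$$\liminf_{n\to\infty}nW_n\ge\frac1L\int_0^Be^{-\gamma\kappa t}\,dt .$$

Letting $B\to\infty$ proves (12). ∎

Such caustics are supplied by Lazutkin's theorem [12], in the form due to Kovachev and Popov [13]. For a $C^\infty$ wall of positive curvature there are:

* smooth area-preserving coordinates $(s,x)$ on a collar $s>0$ of a boundary component of $\Omega$;
* a smooth function $\nu$ with $\nu'\ne0$;
* a Cantor set $\mathcal K$ with positive measure in every interval $(0,\delta)$.

At $s\in\mathcal K$, the map $T$ agrees with $(s,x+\nu(s))$ to all orders and $\nu(s)$ is Diophantine. The corresponding chords envelop smooth convex caustics, which converge smoothly to the wall as $s\to0$.

**Corollary 8.** *For the oval $r(\phi)=1+\varepsilon\cos2\phi$ with $0<\varepsilon<\frac15$ and a central disc, there is a set of radii of positive Lebesgue measure on which $\liminf nW_n>0$ for every finite $\gamma$.*

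*Proof.* The curvature is positive because

$$r^2+2r'^2-rr''=(1+\varepsilon\cos2\phi)(1+5\varepsilon\cos2\phi)+2r'^2 .$$

The support function of the wall attains its minimum $1-\varepsilon$ only at $\theta=\pm\pi/2$. The radius of curvature there is $(1-\varepsilon)^2/(1-5\varepsilon)>1-\varepsilon$. For small $s\in\mathcal K$, the largest central disc inside the caustic therefore satisfies the hypotheses of Theorem 7.

Near such an $s$, the coordinate curves are graphs $h=H(\theta,s)$ with $\partial_sH\ne0$. The radius $R(s)=\min_\theta H(\theta,s)$ is thus locally bi-Lipschitz, and it maps sets of positive measure to sets of positive measure. ∎

## VI. Summary and outlook

We have determined the coefficient of the $1/n$ tail of the intensity for every interior disc in a circular or elliptic billiard. Periodic orbits that avoid the disc give a part independent of the absorption strength. Grazing caustics give a further part, which depends on that strength and on whether their rotation number is rational.

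For ovals we have proved only a lower bound, and only for convex walls. The deformation $0.25$ used in [8] lies outside the range of Corollary 8. An upper bound would require control of the sticky chaotic layers, which may decay more slowly than $1/n$. It also remains to find the size of the $o(1/n)$ correction in the ellipse.

## Appendix A: Proof of Proposition 1

Let $\|\cdot\|$ be the distance to the nearest integer. For an integer $Q\ge1$ put $\lambda_Q(\nu)=\min_{1\le q\le Q}\|q\nu\|$. Dirichlet's theorem gives $\lambda_Q\le1/Q$. The following is a variant of the Denjoy–Koksma inequality [14] that keeps track of the drift near a resonance.

**Lemma 9.** *Let $f\ge0$ be continuous on $\mathbb T$, with mean $\bar f$ and variation $V$.*

*(a) Let $\nu=p/q+\eta$ with $\eta\ne0$, let $q$ divide $n$, and let $I$ be the interval between $x$ and $x+n\eta$. Then*

$$\Big|S_nf(x)-\frac1{q|\eta|}\sum_{j=0}^{q-1}\int_{I+j/q}f\,\Big|\le\sum_{j=0}^{q-1}\operatorname{Var}_{I+j/q}f\le V(1+nq|\eta|).\tag{A1}$$

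*(b) For any $\nu$ and any $n\ge Q$,*

$$|S_nf-n\bar f|\le\frac{3nV}Q+\frac{2\bar f}{\lambda_Q(\nu)}.\tag{A2}$$

*In particular,*

$$S_nf\ge\tfrac12n\bar f\qquad\text{if }Q\ge12V/\bar f\text{ and }n\lambda_Q(\nu)\ge8.\tag{A3}$$

*Proof.* (a) Put $f_r(t)=f(x+rp/q+t\eta)$ for $0\le r<q$. The term of $S_nf$ with index $lq+r$ is $f_r(lq+r)$. It differs from the mean of $f_r$ over $[lq,(l+1)q]$ by at most the variation of $f_r$ there. Summing over $l$ and $r$ gives the first inequality. The second holds because the intervals $I+j/q$ cover each point of $\mathbb T$ at most $1+nq|\eta|$ times.

(b) Assume $\lambda_Q>0$, and choose $p/q$ attaining it, so that $q|\eta|=\lambda_Q$. Every point is covered by the intervals $I+j/q$ a number of times within $1$ of $nq|\eta|$. The main term in (A1) therefore differs from $n\bar f$ by at most $\bar f/\lambda_Q$.

For general $n$, bound $S_nf$ by its values at the two adjacent multiples of $q$. This gives

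$$|S_nf-n\bar f|\le Q\bar f+V(1+2n/Q)+\bar f/\lambda_Q .$$

Now use $Q\le1/\lambda_Q$ and $n\ge Q$. The hypotheses of (A3) imply $n\ge8Q$, so (A3) follows from (A2). ∎

We also need a counting bound. Fix a real number $\nu_*$ and a constant $C_0$. Fractions with $N\le q<2N$ are more than $1/(4N^2)$ apart, so at most $8C_0+1$ of them satisfy $|p/q-\nu_*|\le C_0/q^2$. Summing over dyadic ranges gives

$$\sum_{q\ge N,\ |p/q-\nu_*|\le C_0/q^2}\frac1q\le\frac{2(8C_0+1)}N.\tag{A4}$$

For a set $J$ of values of $s$, write

$$\mathcal W_n(J)=n\int_J\int_{\mathbb T}e^{-\gamma S_nf}\,m\,dx\,ds.$$

**Step 1: a rational curve.** Let $\nu(s_0)=p/q$ and $s=s_0\pm t/n$, with $0<t\le B$. Then $|\eta|\sim|\nu'(s_0)||s-s_0|$, and the interval $I$ in (A1) tends to an interval $I_\infty$ of length $y=|\nu'(s_0)|t$. Apply (A1) at the two multiples of $q$ adjacent to $n$.

For almost every $(t,x)$, the endpoints of the intervals $I_\infty+j/q$ avoid $\partial U$ and the atoms. By (H3) the main term then tends to

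$$\frac1{q|\nu'(s_0)|}\sum_jM^\pm_{s_0}(I_\infty+j/q).$$

The sum $S_nf$ has the same limit:

* If the limit is infinite, this holds because the error in (A1) is bounded.
* If it is finite, the intervals miss $\overline U$. Then $f(s,\cdot)\to0$ uniformly on them by continuity, and the error tends to zero by (H1).
* If it is zero, (H3) gives moreover $S_nf=0$ for large $n$. This covers $\gamma=\infty$.

By dominated convergence, $\mathcal W_n(\{0<\pm(s-s_0)\le B/n\})$ tends to (1) with the $y$-integral cut off at $|\nu'(s_0)|B$. If $U\ne\emptyset$, the integrand vanishes for $y>1/q$. The limit is then exactly $\sigma^\pm(s_0)$ once $|\nu'(s_0)|B\ge1$.

**Step 2: intervals without a grazing end.** Let $\bar f>0$ on a compact interval $J$. Fix $Q\ge12\sup_JV/\bar f$ and $B=8/\min|\nu'|$. Remove the windows $|s-s_0|\le B/n$ around the finitely many resonances with $q\le Q$. For large $n$, (A3) holds on the rest of $J$, whose contribution is therefore exponentially small.

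By Step 1, resonances with $q>Q$ consequently have $\sigma^\pm=0$, and $\mathcal W_n(J)\to\sum_J\sigma^\pm$.

It remains to treat a grazing end. We place it at $s=0$, with $s>0$ inside the interval, and write $\nu_*=\nu(0)$. By (H2) and (H3), $\bar f(s)/s\to\kappa=M_0^+(\mathbb T)\in(0,\infty]$.

**Step 3: an irrational grazing curve.** Let $\nu_*\notin\mathbb Q$ and $s=t/n$ with $0<t\le B$. Fix $\Lambda\ge1$ and take $Q=\lceil\Lambda\sqrt n\,\rceil$. By (A2) and (H2),

$$\sup_x\Big|\frac{S_nf}{n\bar f}-1\Big|\lesssim\frac1{\Lambda\sqrt t}+\frac1{n\lambda_Q}.$$

If $n\lambda_Q<\Lambda$, then $|\nu(t/n)-p/q|<\Lambda/(qn)$ for some $q\le Q$. All such fractions lie within $O(1/n)$ of $\nu_*$, and they are at least $Q^{-2}$ apart. Their number is thus bounded independently of $n$. Their denominators tend to infinity because $\nu_*$ is irrational. Each accounts for a set of $t$ of length $O(\Lambda/q)$, so the exceptional set of $t$ has measure tending to zero.

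Since $\Lambda$ is arbitrary, $S_nf\to\kappa t$ in measure. Hence

$$\mathcal W_n\big((0,B/n]\big)\to m(0)\int_0^Be^{-\gamma\kappa t}\,dt .$$

**Step 4: accumulating resonances.** Let $\nu_*$ be arbitrary, let $B\ge16/\min|\nu'|$, and consider $B/n\le s\le\delta$. For an upper bound we may assume $\gamma<\infty$. By (H2) we can choose $Q(s)\asymp s^{-1/2}$ with $Q\ge12V/\bar f$.

Where $n\lambda_Q\ge8$, (A3) gives $S_nf\gtrsim ns$. These values of $s$ contribute $O(e^{-c_1B})$ to $\mathcal W_n$, for some $c_1>0$.

For any other $s$ there is a fraction with $q\le Q(s)$ and

$$|\nu(s)-p/q|<\frac8{qn}\le\frac{8s}B\le\tfrac12|\nu(s)-\nu_*| .$$

This fraction satisfies $0<|p/q-\nu_*|\lesssim s\lesssim\min(\delta,q^{-2})$. Each such fraction accounts for a set of $s$ of length $O(1/(qn))$. Let $\epsilon(\delta)$ be the sum of $1/q$ over all fractions satisfying these inequalities. By (A4) it is finite, and it tends to zero with $\delta$. We obtain, uniformly in $n$,

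$$\mathcal W_n\big([B/n,\delta]\big)\lesssim e^{-c_1B}+\epsilon(\delta).$$

**Conclusion.** If both ends are grazing, first cut the interval in two. Then split it at $B/n$ and at $\delta$. The first part has a limit by Step 1 or Step 3, and this limit increases to $\sigma^+(0)$ as $B\to\infty$. The last part converges by Step 2. The middle part is bounded by Step 4, which also shows that the upper limit of the total is finite. Letting $n\to\infty$, and then $B\to\infty$ and $\delta\to0$, proves Proposition 1. ∎

## Appendix B: The ellipse with an offset absorbing region

**Lemma 10.** *For any disc and small $\delta$, the levels near $A=c$ with $\nu(A)<\delta$ contribute $O(\delta/n)+O(n^{-2})$ to $W_n$.*

*Proof.* By monotonicity it suffices to take $\gamma<\infty$ and to consider $n$ steps of $T^2$, with $f=\Delta+\Delta\circ T$.

Apart from the major axis, the separatrix consists of four arcs: the chords through either focus, directed upwards or downwards. Each arc contains a chord through the open disc. Every nearby closed pendulum orbit crosses a fixed flow box around one of these four chords. It therefore spends a time bounded below in a region where $\Delta$ is bounded below. Its period is $\asymp K\asymp1/\nu$, so $\bar f\gtrsim\nu$. Also $V\lesssim1$, by the count in Lemma 2.

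As $A\to c$, the amplitude $\chi$ stays away from $0$ and $\pi/2$. Thus $F(\chi)\asymp1$, and its $A$-derivative is bounded. Moreover $K\sim\log(4/k')$, $dK/dk\sim k'^{-2}$ and $|dk/dA|\asymp1$. Hence $|\nu'|\asymp(k'K)^{-2}$, and the density of $\mu$ in the variable $\nu$ is

$$m/|\nu'|\asymp k'^2K^3\lesssim\nu .$$

The range $\nu\le16/n$ therefore contributes $O(n^{-2})$. For larger $\nu$ choose $Q\asymp1/\nu$ with $Q\ge12V/\bar f$. Where (A3) applies, the contribution is $\lesssim\int_0^\infty\nu e^{-c_2n\nu}d\nu=O(n^{-2})$, for some $c_2>0$.

Elsewhere $|\nu-p/q|<8/(qn)\le\nu/2$ for some $q\le Q$. This forces $1\le p\lesssim1$ and $q\gtrsim1/\delta$. Each such fraction accounts for an interval of length $16/(qn)$, on which the density is $\lesssim1/q$. The sum of these contributions is $O(\delta/n)$. ∎

*Proof of Theorem 6.* The chords of a loop level sweep out the part of the table outside its caustic. Those of a box level sweep out the part between the branches of its caustic. Both regions grow as $A$ approaches $c$. In each family, the levels with $\bar f>0$ therefore form an interval adjacent to $c$. For loops this interval ends at the smallest confocal ellipse containing the disc, which lies strictly inside the wall.

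Lemma 2 verifies (H1)–(H3) away from $A=0$ and $A=c$. Near $A=0$ we use $s=A^2$. In this variable the density is continuous, and $\nu$ is $C^1$ with nonzero derivative. The proof of (H1) is unchanged. For (H2) and (H3) there are three cases.

* If the minor axis misses the closed disc, a neighbourhood of $A=0$ belongs to the plateau.
* If it meets the open disc, $f$ is bounded below near $s=0$, and (H3) holds with $U=\mathbb T$.
* If it is tangent, then $g=0$ and $dg\ne0$ on the two-cycle. The small oscillations of the pendulum give $g=\alpha A\cos2\pi(x-x_0)+O(A^2)$ with $\alpha\ne0$, and likewise for $g\circ T$. Hence $\bar f\gtrsim s^{1/4}$ and $V\lesssim s^{1/4}$, which gives (H2). Condition (H3) holds with $U$ a union of two open half-circles.

Proposition 1 now applies outside any neighbourhood of the separatrix. Shrinking that neighbourhood and using Lemma 10 gives $nW_{2n}\to\sum\sigma^\pm<\infty$. Since $W_n$ is non-increasing, $nW_n\to2\sum\sigma^\pm$.

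On the grazing loop level $U=\emptyset$. For finite $\gamma$, its term in (1) is positive whenever all weights are finite. By (5) and (13), a weight is infinite only if the boundary of the disc osculates the caustic. A circle contained in an ellipse can osculate it only at an end of the major axis. In that case the centre lies on this axis, with $|\mathbf d|=c^2/A$ and $R=A-c^2/A$. This is the stated exception. ∎
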